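\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\strong}{\Omega_{\mathrm{strong}}}
\newcommand{\exact}{\Omega_{\mathrm{exact}}}
\newcommand{\Stein}{\Omega_{\mathrm{Stein}}}
\newcommand{\defin}[1]{\textbf{#1}}

\title[Fillings of planar spinal open books]{Fillings of planar spinal open books\\ via closed holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lisi, Van Horn-Morris and Wendl that classifies the strong, exact and Stein fillings of a Lefschetz-amenable planar spinal open book by Lefschetz fibrations. The only holomorphic curve theory required is that of closed spheres. The statement about Stein structures comes from shrinking the base of a ruling to a neighborhood of a graph, over which plurisubharmonic functions always exist.
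\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz fibration whose base and fibers have boundary induces a \emph{spinal open book} on the boundary of its total space, and it determines a symplectic filling of the contact structure supported by that open book \cite{I}. The main theorem of Lisi, Van Horn-Morris and Wendl \cite[Theorem~1.5]{II} reverses this construction when the pages are planar and a topological condition called Lefschetz-amenability holds. Their proof studies punctured holomorphic curves in a completion of the filling. It needs Siefring's intersection theory, a classification of holomorphic buildings, coherent orientations and gluing, as well as a criterion for Stein homotopy from \cite[Theorem~C]{I}. We prove the theorem here without these tools.

\subsubsection*{Main ideas}
The spine of a spinal open book is a product $\Sigma\times S^1$. Attaching $\Sigma\times\DD$ to a filling turns a planar page into a sphere of square zero, and McDuff's argument rules the capped filling by such spheres over some surface~$B$. This much appears in \cite{LW}. Two further observations give the classification.
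\begin{enumerate}
\item Every slice $\Sigma\times\{w\}$ of the cap is a branched cover of $B$, and amenability forbids branching. The spheres therefore cross the cap as graphs over $\DD$. After straightening these graphs, we can remove the cap and are left with a Lefschetz fibration.
\item The preimage of a curve in $B$ is Levi-flat, so shrinking $B$ deforms a Stein structure through Weinstein structures. Once $B$ has shrunk close to a graph, its preimage in the filling has a $J$-convex function for each $J$ in a given path. A path of tame almost complex structures between two Stein structures thus yields a Weinstein homotopy.
\end{enumerate}

\subsubsection*{Outline of the paper}
The rest of this section discusses earlier work and states the theorem. Section~\ref{sec:gen} collects standard facts, and \S\ref{sec:model} constructs the cap. In \S\ref{sec:ruling} we find the ruling and prove uniformity. Strong and exact fillings are treated in \S\ref{sec:Lef}, and Stein fillings in \S\ref{sec:Stein}.

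\subsection{Earlier work}
Ruling a symplectic $4$-manifold by spheres goes back to Gromov \cite{Gr} and McDuff \cite{McD}. Etnyre \cite{Et} applied it to planar open books using Eliashberg's cap \cite{El}, and Wendl \cite{W10} classified the fillings of planar open books using punctured curves. The cap $\Sigma\times\DD$ is the spine removal cobordism of \cite{I}, where it is used to obstruct fillings.

The closest predecessor of our argument is due to Lisi and Wendl \cite{LW}. They rule the capped filling, observe that the co-cores $\Sigma_i\times\{0\}$ are branched covers of the base, and deduce bounds on the topology of fillings. Our \S\ref{sec:ruling} follows their approach, and our collar model comes from \cite[\S4.1]{I} and \cite[\S3]{II}. Levi-flat hypersurfaces were used to prove uniqueness of Stein fillings, in a different way, by Eliashberg; see \cite[Chapter~16]{CE}. The results of \cite{II} have been extended to non-amenable open books by Min, Roy and Wang \cite{MRW} and by Breen, Roy and Wang \cite{BRW}. We do not discuss those extensions, or the results of \cite{II} on weak fillings and contact invariants.

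\subsection{The classification theorem}\label{sec:statement}
We use the terminology of \cite[\S1.1]{I}. A \defin{spinal open book} $\bpi$ divides a compact oriented $3$-manifold $M_0$ into a \defin{spine} $M_\Sigma=\Sigma\times S^1$ and a \defin{paper} $M_P$, with $\p M_\Sigma\subset\p M_P$. Here $\Sigma$ is a compact oriented surface whose components $\Sigma_i$ have nonempty boundary. A map $\pi_P:M_P\to S^1=\RR/\mathbb Z$ fibers each component of $M_P$ by connected surfaces with boundary, the \defin{pages}, which meet the spine in circles $\{z\}\times S^1$. The \defin{multiplicity} $m$ of a torus in $\p M_P$ is the number of circles in which it meets an adjacent page. Each torus in $\p M_0$ carries a preferred meridian.

A \defin{Giroux form} is a contact form whose differential is positive on the interiors of the pages, whose Reeb field is positively tangent to the circles $\{z\}\times S^1$ and to the page boundaries in $\p M_0$, and whose characteristic foliation on $\p M_0$ consists of meridians. Its kernel is said to be \defin{supported} by $\bpi$. Giroux forms make up a nonempty contractible space \cite[\S1.1]{I}.

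We call $\bpi$ \defin{partially planar} if some page in the interior of $M_0$ has genus zero. It is \defin{uniform} if the following hold:
\begin{itemize}
\item $\p M_0=\emptyset$, all pages are diffeomorphic, and they all have the same number $k_i$ of boundary circles on $\Sigma_i\times S^1$.
\item There are a compact oriented surface $B$, with one boundary circle for each component of $M_P$, and branched covers $\Sigma_i\to B$ of degree $k_i$. These send each circle of $\p\Sigma_i$ to the circle of the adjacent component of $M_P$, with degree equal to the multiplicity.
\end{itemize}
It is \defin{Lefschetz-amenable} if it is uniform and all such covers are unbranched.

A \defin{bordered Lefschetz fibration} $\Pi:E\to B$ has a compact base with boundary and connected fibers with boundary. As usual, each fiber contains at most one critical point. The faces $\p_vE=\Pi^{-1}(\p B)$ and $\p_hE=\bigcup_b\p\,\Pi^{-1}(b)$ are the paper and spine of a spinal open book $\p\Pi$. The fibration is \defin{allowable} if no fiber has a closed irreducible component. Let $\LL(\bpi)$ be the set of fibrations with $\p\Pi\cong\bpi$, up to orientation-preserving diffeomorphisms of total space and base, and let $\LL_A(\bpi)$ be the subset of allowable ones.

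A symplectic form on $E$ is \defin{supported} by $\Pi$ if the fibers are symplectic, it tames near each critical point an almost complex structure making the fibers holomorphic, and near $\p E$ it has a primitive restricting to a Giroux form on the two faces. If this primitive extends over $E$, we have a supported Liouville structure. Supported forms make up a nonempty contractible space. For allowable $\Pi$ the same is true of supported Liouville structures, and of a class of almost Stein structures that induce them \cite[\S1.1, Theorem~1.24]{I}. Rounding corners, this defines the maps out of $\LL(\bpi)$ and $\LL_A(\bpi)$ below.

Fillings are connected and come with an identification of their contact boundary with $(M,\xi)$. Suppose $\bpi$ supports $\xi$ on all of $M$. By Gray's theorem, every supported contact structure is identified with $\xi$, canonically up to contact isotopy. In particular, automorphisms of $\bpi$ act on $(M,\xi)$. We call two fillings \defin{equivalent} if they are deformation equivalent relative to the boundary identifications, after one of these is changed by an automorphism of $\bpi$. The sets of classes of strong, minimal strong, exact and Stein fillings, each under its own kind of deformation, are written $\strong$, $\strong^{\min}$, $\exact$ and $\Stein$.

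\begin{thm}[Lisi--Van Horn-Morris--Wendl]\label{thm:main}
Let $(M,\xi)$ be a closed, strongly fillable contact $3$-manifold. Suppose that $\xi$ is supported on a compact domain $M_0\subset M$ by a partially planar spinal open book $\bpi$. Then $M_0=M$ and $\bpi$ is uniform. If $\bpi$ is Lefschetz-amenable, then all of the canonical maps
\[
\LL(\bpi)\to\strong,\qquad
\LL_A(\bpi)\to\Stein\to\exact\to\strong^{\min}
\]
are bijections.
\end{thm}

\begin{remark}
The definition of deformation equivalence in \cite{I} imposes no condition at the boundary, but the proof of injectivity in \cite[\S6.5]{II} keeps the boundary fixed, as we do. If boundary identifications are forgotten, Theorem~\ref{thm:main} still shows that all the maps are surjective and that $\Stein\to\exact\to\strong^{\min}$ are bijections, since an equivalence in the weaker sense becomes one in ours after changing an identification.

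The maps out of $\LL(\bpi)$ and $\LL_A(\bpi)$, however, need not then be injective. Take a disk with holes $1,\dots,7$, and write $T_I$ for the Dehn twist about a suitable curve around the holes in $I$. The lantern relation gives
\[
(T_1T_2T_3T_{123})(T_{457}T_{467}T_{56})\,T_7=(T_{12}T_{13}T_{23})(T_{47}T_5T_6T_{4567})\,T_7 .
\]
On both sides $T_7$ is a stabilization, and the total space is the boundary sum of the two minimal fillings of $L(4,1)$. The fibrations are not isomorphic, since one has four boundary-parallel vanishing cycles and the other has three.
\end{remark}

\section{Generalities on spheres and $J$-convex functions}\label{sec:gen}

\subsection{Holomorphic spheres}
For a tame almost complex structure $J$ on a symplectic $4$-manifold, we use Gromov compactness, positivity of intersections, and the following facts \cite{McD,HLS,MS,W18}.
\begin{itemize}
\item[(S1)] A simple $J$-holomorphic sphere $S$ satisfies $S\cdot S=2\delta(S)+c_1(S)-2$, where the integer $\delta(S)\ge0$ vanishes exactly when $S$ is embedded.
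\item[(S2)] An embedded $J$-holomorphic sphere of square $-1$ or $0$ is Fredholm regular. In the first case it varies smoothly with $J$. In the second, the nearby spheres foliate a neighborhood of it, smoothly in $J$.
\item[(S3)] After a generic small perturbation of $J$ in an open set $O$, every simple sphere meeting $O$ has $c_1\ge1$. The same holds at all interior times of a path $J_\tau$ perturbed with fixed endpoints, because the parametric moduli space has dimension $2c_1-1$.
\end{itemize}

\subsection{Levi forms}
The \defin{Levi form} of a function $f$ is $L_f(v)=-d(df\circ J)(v,Jv)$, and $f$ is \defin{$J$-convex} if $L_f$ is positive definite. On the tangent lines of a holomorphic curve, $L_f$ is the Laplacian of the restriction of $f$. At a critical point it is $\operatorname{Hess}f(v,v)+\operatorname{Hess}f(Jv,Jv)$. A regularized maximum of two functions has positive Levi form on any vector on which both functions do. Compactness of the unit sphere bundle gives the following principle.
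\begin{itemize}
\item[(L)] Let $K$ be compact, and suppose $L_g\ge0$ along $K$. If $L_h(v)>0$ for all nonzero $v$ over $K$ with $L_g(v)=0$, then $h+Cg$ is $J$-convex near $K$ for large $C$.
\end{itemize}

A compact regular sublevel set of a $J$-convex function $f$ is a Weinstein domain with Liouville form $-df\circ J$, after a small perturbation making $f$ Morse. The same holds in families, with generalized Morse functions. By Cieliebak and Eliashberg \cite[Theorem~1.1 and Chapter~15]{CE}, a Weinstein homotopy between two Stein structures can be deformed, with fixed endpoints, to one that comes from a Stein homotopy.

The next lemma is an easy case of an estimate going back to Oka and to Diederich and Forn\ae ss \cite{DF}; see \cite{DS} for the almost complex setting.

\begin{lemma}\label{lem:log}
Let $P$ be a compact almost complex $4$-manifold with corners, and let $\rho\ge0$ be a defining function for a face that is foliated by holomorphic curves. Then $L_{-\log\rho}(v)\ge-C|v|^2$ on $\{\rho>0\}$ for some constant $C$, which is uniform in compact smooth families.
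\end{lemma}

\begin{proof}
Put $n^2=d\rho(v)^2+d\rho(Jv)^2$. The quadratic form $L_\rho$ vanishes on the complex tangent lines of the face, that is, where $\rho=n=0$. Hence $|L_\rho(v)|\le C_1(\rho|v|^2+n|v|)$, and
\[
L_{-\log\rho}(v)=\frac{n^2}{\rho^2}-\frac{L_\rho(v)}{\rho}
\ge\frac{n^2}{\rho^2}-C_1|v|\frac n\rho-C_1|v|^2
\ge-\Big(C_1+\frac{C_1^2}4\Big)|v|^2. \qedhere
\]
\end{proof}

\section{A model for the collar and the cap}\label{sec:model}

We first suppose that $M_0=M$. The changes needed otherwise are described in \S\ref{sec:partial}.

\subsection{The collar}
Fix collar coordinates $(s,\phi)$ on $\Sigma$ and $(\phi,t,\theta)$ on $M_P$, with $s,t\le0$. We arrange that $\pi_P=m\phi$, and that $(\phi,\theta)$ agree along $\p M_\Sigma$ with the coordinates from $\Sigma\times S^1$. Collars will be shrunk whenever necessary. Let $N$ be the union of
\[
N_h=\Sigma\times(-\epsilon_0,0]_t\times S^1_\theta
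\qquad\text{and}\qquad
N_v=(-\epsilon_0,0]_s\times M_P,
\]
glued by matching the coordinates $(s,\phi,t,\theta)$. Its boundary faces are $\{t=0\}=M_\Sigma$ and $\{s=0\}=M_P$. Now choose:
\begin{itemize}
\item a complex structure $j$ and a strictly subharmonic function $\varphi$ on $\Sigma$, with $j\p_s=\frac1m\p_\phi$ and $\varphi=e^s$ on the collar;
\item complex structures on the pages and a function $u:M_P\to\RR$ that is strictly subharmonic on each page, with $\p_t\mapsto\p_\theta$ and $u=e^t$ on the collar;
\item a vector field $R$ on $M_P$ with $d\pi_P(R)=1$, equal to $\frac1m\p_\phi$ on the collar.
\end{itemize}
To obtain $\varphi$, take a regularized maximum of $e^s$ and a strictly subharmonic function slightly smaller than $1$. The same construction and a partition of unity on $S^1$ give $u$.

Define $J_N$ on $N_h$ by $j$ and $\p_t\mapsto\p_\theta$, and on $N_v$ by the structures on the pages and $\p_s\mapsto R$. For $\varepsilon>0$, let $f_N=\varphi+\varepsilon e^t$ on $N_h$ and $f_N=e^s+\varepsilon u$ on $N_v$. With $\sigma=-d\varphi\circ j$ and $\mu=-du\circ J_N$, we have
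\[
\lambda_N:=-df_N\circ J_N=
\begin{cases}\sigma+\varepsilon e^t\,d\theta&\text{on }N_h,\\
e^s\,d\pi_P+\varepsilon\mu&\text{on }N_v.\end{cases}
\]
For small $\varepsilon$, the function $f_N$ is $J_N$-convex by (L), and $\lambda_N$ restricts to a Giroux form on the two faces. Rounding the corner gives a contact structure supported by $\bpi$ \cite[\S4.1]{I}, which we identify with $\xi$. We call a choice of all these data a \defin{model}. Each choice is made from a contractible set, so any two models are joined by a path.

A filling $(E,\omega)$ with corners is \defin{standard} if a neighborhood of its boundary is $(N,d\lambda_N)$ for some model.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item[(a)] Every strong or exact filling $W$ can be deformed, through fillings of the same kind, to a standard filling $E$ with any given model.
\item[(b)] A strong deformation between standard fillings can be replaced by one through standard fillings, with any given path of models.
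\item[(c)] If $W$ is Stein, then in \textup{(a)} we can extend $(J_N,f_N)$ to a pair $(J,f)$ on $E$ with $f$ $J$-convex and $\omega=-d(df\circ J)$. The Stein domain $W$ is a sublevel set of $f$, disjoint from $N$, and $f$ has no critical points outside it.
\end{enumerate}
\end{lemma}

\begin{proof}
The Liouville field $Z$ of $\lambda_N$ is transverse to both faces. Its flow embeds $N$ in the symplectization of $(M,\xi)$, with $\p N$ as a graph over $M$. Rescale $W$ so that $N$ lies in the cylindrical end of its completion, and let $E$ be the compact region bounded by $\p N$. This proves (a). Doing the same in a family, with the scale factor returning to $1$ at the ends, proves (b).

For (c), rescale the Stein function accordingly and subtract a constant, so that its values lie below those of $f_N$. The flow of $Z$ makes the region between $W$ and $N$ a product, so the two functions extend to a function $f$ with $df(Z)>0$ on that region. Let $\lambda$ be the Liouville form. The condition $\lambda=-df\circ J$ says that $J$ preserves the symplectic plane $\ker df\cap\ker\lambda$, and it prescribes $J$ on the quotient, with the positive orientation. The tame solutions at a point form a nonempty contractible space: in the $\omega$-orthogonal splitting, the off-diagonal block of $J$ can be shrunk linearly to zero, leaving only a complex structure on the plane. Hence $J$ extends too, and $L_f(v)=\omega(v,Jv)>0$. (Compare \cite[\S3.7]{II}.)
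\end{proof}

\subsection{The cap}
Let $E$ be standard and let $\DD$ be the closed unit disk. Using the coordinate $w=e^{-2\pi(t+i\theta)}$, we form
\[
X=E\cup_{\Sigma\times S^1}(\Sigma\times\DD).
\]
Extend $e^t$ to a function $a(t)$ with $a'>0$ that equals $\mathrm{const}-|w|^2$ near $w=0$. Then $\lambda_N$ extends over $\{w\ne0\}$ as $\sigma+\varepsilon a(t)\,d\theta$. Its differential extends $\omega$ over the whole cap as a sum of area forms on $\Sigma$ and $\DD$, and $J_N$ extends as $j\oplus i$. The domains $E_r=X\setminus\{|w|<r\}$ for $0<r\le1$ form a deformation of the filling $E=E_1$, which is exact if $E$ is.

The boundary $Y$ of $X$ is smooth, and $\pi_P$ extends to a fibration of $Y$ by \defin{capped pages}. On a collar $(-\epsilon_0,0]\times Y$, the capped pages in each level of $s$ are holomorphic, and
\begin{equation}\label{eq:beta}
\beta:=-ds\circ J_N\quad\text{satisfies}\quad d\beta(v,J_Nv)\ge0 .
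\end{equation}
Indeed, $\beta=d\pi_P$ is closed.

\subsection{The case $M_0\ne M$}\label{sec:partial}
At each torus of $\p M_0$, choose the coordinates $(\phi,t,\theta)$ so that the $\phi$-circles are meridians. There $\lambda_N|_{M_P}=m\,d\phi+\varepsilon e^t d\theta$. Extend this form over an additional collar $0\le t\le1$ as $a_1(t)\,m\,d\phi+a_2(t)\,d\theta$, where $a_1,a_2'>0\ge a_1'$ on $[0,1)$ and $a_1(1)=a_2'(1)=0>a_1'(1)$. The result is a Giroux form on a copy of $M_0$. After an isotopy it therefore defines $\xi$, and it extends to a contact form $\alpha$ for $\xi$ on the closure of $M\setminus M_\Sigma$. Using the graph of $\alpha$ as the face $\p_vE$, we construct $E$, $X$ and $Y$ as before.

We define $\beta$ on $Y$ following \cite[\S4.1]{II}. It equals $\alpha$ on the additional collars and outside $M_0$. On the adjacent collars $\{t\le0\}$ it equals $m\,d\phi+\chi(t)\varepsilon e^t d\theta$, where $\chi$ increases from $0$ to $1$. Elsewhere it equals $d\pi_P$. Over the first two regions, take $R$ to be the Reeb field of $\alpha$, which is $\frac1m\p_\phi$ where $\chi$ varies. Then $\beta(R)=1$, $\iota_Rd\beta=0$, and $d\beta\ge0$ on $\ker\beta$.

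Extend the collar vector field $\p_s$ over these regions so that $\omega(\p_s,\cdot)|_{TY}=\beta$. Define $J_N$ there to be $s$-invariant, to send $\p_s$ to $R$, and to preserve $\ker\beta$ with its orientation. It is tame near $Y$, and \eqref{eq:beta} still holds. At each point of $Y$, either $\beta$ is contact or $\beta=d\pi_P$.

\section{The ruling of the capped filling}\label{sec:ruling}

An almost complex structure $J$ on $X$ is \defin{admissible} if it is tamed by $\omega$ and equals $J_N$ on a collar of $Y$ and near $\Sigma\times\DD$. It is \defin{regular} if, in addition, every simple $J$-holomorphic sphere has $c_1\ge1$. Everything in this section remains true if $\DD$ is replaced by a smaller disk $\DD_r$.

\subsection{Spheres fill $X$}

\begin{lemma}\label{lem:regular}
For admissible $J$, a nonconstant holomorphic sphere that meets the collar of $Y$ covers a closed capped page in a level set of $s$, and it avoids the region where $\beta$ is contact. Every admissible $J$ can be perturbed to a regular one. Over a deformation of standard fillings, regular structures at the two ends are joined by a path of regular structures.
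\end{lemma}

\begin{proof}
By \eqref{eq:beta}, $s$ is subharmonic on the sphere, so it is constant. The sphere is then tangent to $\ker\beta$. It cannot enter the contact region, and $\pi_P$ is constant on it. This proves the first statement.

A spherical capped page has trivial normal bundle, so its Chern number is $2$. No sphere is contained in a small product neighborhood of the cap, where $\omega$ is exact. All other spheres meet the region in which $J$ may be perturbed. Since the space of tame structures is contractible, the remaining statements follow from (S3).
\end{proof}

Fix a regular $J$. Let $A\in H_2(X)$ be the class of a capped interior planar page, so $c_1(A)=2$. Since $A$ is represented in the boundary, it has intersection number zero with every class in $H_2(X)$. By a \defin{fiber} we mean the image of a stable holomorphic curve of genus zero in the class $A$.

\begin{lemma}\label{lem:fibers}
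Each fiber is either an embedded sphere, or a \defin{nodal} fiber consisting of two embedded $(-1)$-spheres that meet transversely at one point. There are finitely many nodal fibers. Each interior point of $X$ lies on exactly one fiber.
\end{lemma}

\begin{proof}
Regularity and $c_1(A)=2$ leave two possibilities. The first is one simple sphere, which is embedded by (S1). The second is $A=[S_1]+[S_2]$ for simple spheres with $c_1(S_i)=1$, a priori possibly equal. Then $S_i\cdot S_i=2\delta(S_i)-1$ is nonzero, so $A\cdot A=0$ forces $S_1\ne S_2$, and
\[
0=A\cdot A=2\big(\delta(S_1)+\delta(S_2)+S_1\cdot S_2-1\big).
\]
The two spheres meet, so $\delta(S_1)=\delta(S_2)=0$ and $S_1\cdot S_2=1$.

Fibers with no common component are disjoint, because $A\cdot A=0$. If two nodal fibers share a component, their other components are homologous with intersection number $-1$, and so they coincide. Choosing one component from each nodal fiber now gives disjoint $(-1)$-spheres. These are linearly independent in $H_2(X)$, hence finite in number.

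The complement of the nodal fibers in the interior of $X$ is connected. Within it, the union of the smooth fibers is nonempty, and it is open by (S2). It is closed by Gromov compactness, since Lemma~\ref{lem:regular} keeps the spheres away from $Y$.
\end{proof}

If $M_0\ne M$, then $\beta$ is contact somewhere, and Lemmas~\ref{lem:regular} and~\ref{lem:fibers} contradict each other. \emph{Hence $M_0=M$.} The same two lemmas show that every capped page is a sphere in the class $A$. Thus all pages are planar, and each has exactly $k_i:=A\cdot[\Sigma_i\times\{0\}]$ boundary circles on $\Sigma_i\times S^1$. In particular, all pages are diffeomorphic.

\subsection{The base}
Let $B$ be the set of fibers with the quotient topology, $\Pi:X\to B$ the projection, and $\Delta\subset B$ the set of nodal fibers.

\begin{prop}\label{prop:base}
The space $B$ is a compact connected oriented surface, and $\Pi$ is a smooth sphere bundle over $B\setminus\Delta$. On the collar of $Y$ we have $\Pi=(s,\pi_P)$, so the components of $\p B$ correspond to those of $M_P$. For a smooth path of regular structures $J_\tau$, the pairs $(B,\Delta)$ can be identified so that $\Pi_\tau(x)$ is continuous in $(\tau,x)$, and smooth away from the nodal fibers.
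\end{prop}

\begin{proof}
If $x_n\to x$, the fibers through $x_n$ converge in the Gromov sense to the unique fiber $F$ through $x$. Hence $B$ is Hausdorff. If $x$ is not a node, then near $x$ these fibers consist of a single sheet converging smoothly to $F$. A small disk transverse to $F$ at $x$ is therefore mapped homeomorphically onto a neighborhood of $F$ in $B$.

We use these disks as charts, choosing only one for each nodal fiber. The transition maps then involve only smooth fibers. By (S2) they are smooth, and they preserve the complex co-orientation of the fibers. The description near $Y$ follows from Lemma~\ref{lem:regular}.

Along a path, the components of nodal fibers persist by (S2), and they cannot degenerate because they have $c_1=1$. The nodal fibers thus form finitely many smooth families over $[0,1]$, along which we choose the transverse disks smoothly. The same charts now give a smooth family of surfaces with marked points over $[0,1]$, and such a family is trivial.
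\end{proof}

No smoothness of $\Pi$ along nodal fibers is claimed here, so no gluing analysis is needed.

\begin{prop}\label{prop:uniform}
The spinal open book $\bpi$ is uniform. If it is Lefschetz-amenable, then each fiber meets each slice $\Sigma\times\{w\}$ transversely and away from the node. The intersection of a fiber with the cap is then a disjoint union of graphs of holomorphic maps $\DD\to\Sigma$.
\end{prop}

\begin{proof}
Consider $\Pi(\cdot,w):\Sigma_i\to B$. A fiber meets the holomorphic curve $\Sigma_i\times\{w\}$ in finitely many points, with positive local intersection numbers adding up to $k_i$. Each of these intersections persists for nearby fibers. So the map is continuous, open and has finite preimages of points. By Sto\"\i low's theorem \cite{St}, such a map of surfaces is a branched cover, up to a homeomorphism of its domain. Near the boundary it is $(s,\phi)\mapsto(s,m\phi)$, and its degree is $k_i$. This proves uniformity.

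In the amenable case the cover is unbranched for every $w$. Each fiber then meets $\Sigma_i\times\{w\}$ in $k_i$ distinct points, so all local intersection numbers equal $1$. The part of the fiber in the cap is therefore an unbranched cover of $\DD$, that is, a union of graphs.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:main}. From now on $\bpi$ is Lefschetz-amenable.

\section{From the ruling to Lefschetz fibrations}\label{sec:Lef}

\subsection{Existence}

\begin{prop}\label{prop:exist}
The maps $\LL(\bpi)\to\strong$ and $\LL_A(\bpi)\to\exact$ are surjective.
\end{prop}

\begin{proof}
Make the given filling standard, cap it, and choose a regular $J$.

\emph{Step 1: Making $J$ integrable near the nodal fibers.} (Compare \cite{Si} and \cite[\S2.2]{LW}.) If $J'$ is $C^0$-close to $J$, then $G=\frac12(1-J'J)$ conjugates $J$ to $J'$. Conjugating instead by $1+\chi(G-1)$, for a cutoff function $\chi$, interpolates between them through tame structures. This interpolation changes nothing on complex subspaces where $J$ and $J'$ agree.

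Let $F$ be a nodal fiber. Near the node, choose coordinates in $\mathbb C^2$ whose axes are the holomorphically parametrized branches of $F$. Interpolating with $i$, we may assume $J=i$ near the node, with $F$ still holomorphic. Then $J$ is integrable near the finite set $V$ consisting of the node and $F\cap(\Sigma\times\{0\})$.

Let $U\to\DD$ be the blowup of $\DD\times\mathbb{CP}^1$ at a point over $0$, with singular fiber $F^0$. Choose a biholomorphism $F^0\to F$, and extend it to local biholomorphisms $U\to X$ near the preimage of $V$. The components of $F^0$ and $F$ all have normal bundles of degree $-1$. So the derivatives of these local maps extend to a complex isomorphism $TU|_{F^0}\to TX|_F$ compatible with the given map. By the tubular neighborhood theorem, this isomorphism is the derivative of an embedding $\Phi$ of a neighborhood of $F^0$ that is holomorphic near the preimage of $V$. Thus $\Phi_*i=J$ along $F$ and near $V$. Interpolating again, we make $J=\Phi_*i$ near $F$ without changing $J$ near $\Sigma\times\{0\}$.

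Do this for each nodal fiber. The new structure is admissible for some smaller disk $\DD_r$. Shrink each neighborhood to a union of fibers of $U$. A holomorphic sphere meeting one of these neighborhoods lies in such a fiber, since its intersection number with $A$ is zero. We can therefore restore regularity by a perturbation away from them. By Lemma~\ref{lem:regular} and Proposition~\ref{prop:base}, the number of nodal fibers has not changed. Hence $\Pi:X\to B$ is now a smooth Lefschetz fibration with holomorphic fibers.

\emph{Step 2: Straightening the fibers in the cap.} Choose a smooth map $\kappa:\DD_r\to\DD_r$ that preserves directions from the origin, is nondecreasing in the radius, vanishes on some $\DD_{r'}$, and is the identity near $\p\DD_r$. Its Jacobian is nonnegative. On $\Sigma\times\DD_r$, replace $\Pi$ by
\[
\Pi'(z,w)=\Pi(z,\kappa(w)).
\]
By Proposition~\ref{prop:uniform}, this is a submersion whose fibers are unions of graphs of maps $h\circ\kappa$ with $h$ holomorphic. On such a graph, $\omega$ is the area form of the disk plus $\kappa^*h^*d\sigma\ge0$. So the fibers are still symplectic.

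Near $\p B$ nothing has changed, and over $\DD_{r'}$ the fibers of $\Pi'$ consist of disks $\{z\}\times\DD_{r'}$. It follows that $\Pi':E_{r'}\to B$ is a bordered Lefschetz fibration with boundary $\bpi$. It supports $\omega$, since the extension of $\lambda_N$ is a Giroux form on $\p E_{r'}$. If the filling is exact, this primitive is global, and no fiber in $E_{r'}$ has a closed component. Finally, $E_{r'}$ is a deformation of $E$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
The map $\LL(\bpi)\to\strong$ is injective.
\end{prop}

\begin{proof}
\emph{Step 1: Every Lefschetz fibration comes from a ruling.} Let $\Pi:E\to B$ have boundary $\bpi$. By uniqueness of collars, we can identify a neighborhood of $\p E$ with $N$ so that $\Pi=(s,\pi_P)$ on $N_v$, and $\Pi=p(z)$ on $N_h$ for a covering map $p:\Sigma\to B$. Choose a complex structure on $B$ that is standard near $\p B$ and the critical values, and a strictly subharmonic function $\varphi_B$ equal to $e^s$ near $\p B$. Let $\sigma_B$ be the associated Liouville form, and use the pullbacks under $p$ as $j$ and $\varphi$ in the model. Extend $J_N$ to a structure $J$ on $E$ that makes $\Pi$ holomorphic and is the given integrable structure near the critical points.

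We now apply the Thurston--Gompf construction \cite[Theorem~10.2.18]{GS}, \cite[\S2]{I}. Let $\eta_0$ be a small negative multiple of the sum of the Thom forms of the closed fiber components. Near each fiber, choose a $1$-form $\mu_b$ that equals $e^td\theta$ near $\p_hE$, such that $\eta_0+d\mu_b$ tames $J$ on $\ker d\Pi$. This is possible because the area prescribed for each component by Stokes' theorem is positive. Near $\p_vE$ take $\mu_b=\mu$. For a partition of unity $\{\chi_b\}$ on $B$ and small $\varepsilon$, the form
\[
\omega=\Pi^*d\sigma_B+\varepsilon\Big(\eta_0+d\sum_b(\chi_b\circ\Pi)\,\mu_b\Big)
\]
tames $J$, is supported by $\Pi$, and is standard.

The capped fibers of $\Pi$ are holomorphic curves in the class $A$, and they fill $X$. Any holomorphic sphere has zero intersection number with them, so it lies in one of them. Thus $J$ is regular, and its ruling restricts to $\Pi$.

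\emph{Step 2: Comparing two fibrations.} Suppose $\Pi_0$ and $\Pi_1$ give equivalent fillings. After changing a boundary identification by an automorphism of $\bpi$, Lemmas~\ref{lem:standard} and~\ref{lem:regular} join the structures from Step~1 by a path of regular structures. Proposition~\ref{prop:base} gives maps $\Pi_\tau:E\to B$ that form a smooth family of fiber bundles over $B\setminus\Delta$. By Proposition~\ref{prop:uniform}, $\theta$ is a coordinate on every boundary circle of every fiber. Ehresmann's argument then gives a bundle isomorphism $\Phi$ from $\Pi_0$ to $\Pi_1$ over $B\setminus\Delta$ that preserves $\theta$ on $\p_hE$.

It remains to modify and extend $\Phi$ over a small disk $D$ around each point of $\Delta$. Over $D$, the horizontal boundaries of both fibrations are trivialized by $\theta$, and $\Phi$ respects these trivializations over $\p D$. So $\Phi$ conjugates the two monodromies in the mapping class group of the page $S$ relative to $\p S$. These monodromies are Dehn twists, and a Dehn twist determines its curve up to isotopy, with the trivial twist corresponding to a contractible curve. Hence $\Phi$ matches the vanishing cycles.

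A Lefschetz fibration over a disk with one critical point and trivialized horizontal boundary is determined by its vanishing cycle \cite{Kas}, \cite[\S8.2]{GS}. There is therefore an isomorphism over $D$ that respects the trivializations and agrees with $\Phi$ on one fiber over $\p D$. The components of $\operatorname{Diff}(S,\p S)$ are contractible \cite{ES}, so the two isomorphisms are isotopic over $\p D$ and can be glued.
\end{proof}

\section{From symplectic deformations to Stein deformations}\label{sec:Stein}

\subsection{Convex functions over a graph}

\begin{lemma}\label{lem:thin}
Let $J$ be regular, and suppose that every component of every fiber meets $\Sigma\times\{0\}$. Let $\Gamma\subset B$ be a finite graph with smooth edges that meets $\Delta$ only in vertices. Then some smooth function on $E$ is $J$-convex near
\[
K=\p_hE\cup\big(E\cap\Pi^{-1}(\Gamma)\big).
\]
\end{lemma}

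\begin{proof}
We first treat a single fiber $F=\Pi^{-1}(b)$. Each of its components is a Riemann sphere with a point outside $E$. Choose a coordinate $\zeta$ on the component with its pole at that point, and with its zero at the node if there is one. The functions $|\zeta|^2$ extend to a smooth function on $E$ with a nondegenerate minimum at the node. Its Levi form is positive definite near the node and positive on the tangent lines of $F$. Now apply (L) with $g=\chi\operatorname{dist}(\cdot,F)^2$, where $\chi\ge0$ vanishes exactly on a small neighborhood of the node. We get a function $h_b$ that is $J$-convex near $E\cap F$, and hence over a neighborhood of $b$.

Take a finite partition of unity $\{\chi_b\}$ on $B$, subordinate to these neighborhoods and locally constant near $\Delta$ and the vertices of $\Gamma$. Then $h=\sum(\chi_b\circ\Pi)h_b$ is smooth. It is strictly subharmonic on all fibers, and it is $J$-convex near the fibers over $\Delta$ and over the vertices.

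On $N_h$, the function $h'=\varphi+C_1+C_2(e^t-1)$ is $J$-convex. Choose $C_1$ so that $h'>h$ on $\p_hE$, and then $C_2>0$ so that $h'<h$ at the inner edge of the collar. Replace $h$ on the collar by a regularized maximum of $h$ and $h'$. It keeps the properties above, and it is now also $J$-convex near $\p_hE$.

Finally, apply (L) on $K$ with $g=\chi\cdot(\gamma\circ\Pi)^2$. Here $\chi\ge0$ vanishes exactly on a small neighborhood of $\p_hE$. The function $\gamma:B\to\RR$ vanishes on $\Gamma$, near $\Delta$ and near the vertices, and has $d\gamma\ne0$ along $\Gamma$ outside small neighborhoods of the vertices. Then $g$ is smooth and $L_g\ge0$ along $K$. At a point of $K$ where $h$ is not already $J$-convex, $L_g(v)=0$ means that both $v$ and $Jv$ are tangent to the hypersurface $\Pi^{-1}(\Gamma)$. So $v$ is tangent to the fiber, and $L_h(v)>0$.
\end{proof}

\subsection{Shrinking the base}

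\begin{prop}\label{prop:Stein}
The map $\Stein\to\strong$ is injective.
\end{prop}

\begin{proof}
Let $W_0$ and $W_1$ be Stein fillings that are equivalent as strong fillings. After changing a boundary identification by an automorphism of $\bpi$, Lemma~\ref{lem:standard} gives a deformation $(E,\omega_\tau)$ of standard fillings with a fixed model, and pairs $(J_0,f_0)$ and $(J_1,f_1)$ as in part (c). Convexity of $f_i$ is an open condition on $J_i$. So we may assume that $J_0$ and $J_1$ are regular, and we join them by a path of regular structures $J_\tau$.

Since $\omega_0$ is exact on $E$, each fiber component for $J_0$ enters the cap. It then meets $\Sigma\times\{0\}$ by Proposition~\ref{prop:uniform}. Intersection numbers are constant along the path, so Lemma~\ref{lem:thin} applies to every $J_\tau$.

\emph{Step 1: A square of domains.} As $B$ has nonempty boundary, it is a regular neighborhood of a graph $\Gamma$ having the points of $\Delta$ among its vertices. Choose a smooth family of regular neighborhoods $B_\nu$, $0<\nu\le1$, with $B_1=B$, that shrinks to $\Gamma$ as $\nu\to0$. For $q=(\tau,\nu)$, put
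\[
P_q=E\cap\Pi_\tau^{-1}(B_\nu),
\]
with the almost complex structure $J_\tau$. By Propositions~\ref{prop:base} and~\ref{prop:uniform}, this is a smooth family of manifolds with corners. Both faces are foliated by holomorphic curves: one by fibers, and the other by pieces of the slices $\Sigma\times\{w\}$.

For each $\tau$, Lemma~\ref{lem:thin} gives a $J_\tau$-convex function near $E\cap\Pi_\tau^{-1}(\Gamma)$, and the same function works for nearby $\tau$. By compactness there is a $\nu_0>0$ such that every $P_{(\tau,\nu_0)}$ has a $J_\tau$-convex function. Let $Q=[0,1]\times[\nu_0,1]$, and let $Q'$ be the union of the three sides $\{\tau=0\}$, $\{\nu=\nu_0\}$ and $\{\tau=1\}$.

\emph{Step 2: A square of functions.} There is a smooth family of functions $f_q$ on $P_q$, $q\in Q$, such that:
\begin{enumerate}
\item[(i)] $f_q$ is $J_\tau$-convex near $\p P_q$;
\item[(ii)] $f_q$ is $J_\tau$-convex on all of $P_q$ if $q\in Q'$;
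\item[(iii)] $f_{(\tau,1)}=f_N$ near $\p E$, with $f_{(0,1)}=f_0$ and $f_{(1,1)}=f_1$.
\end{enumerate}
Indeed, such a function exists for each individual $q$. On the sides $\tau=0,1$ we restrict $f_0$ and $f_1$. On the side $\nu=\nu_0$ we use Step~1, and on the side $\nu=1$ any extension of $f_N$. In the interior we apply Lemma~\ref{lem:thin} to the graph $\p B_\nu$. Convexity is preserved under small changes of $q$ and under convex combinations, so a partition of unity on $Q$ gives the family.

\emph{Step 3: The Weinstein homotopy.} Choose smooth families of defining functions $\rho_q,\rho_q'\ge0$ for the two faces of $P_q$. On the side $\nu=1$, take them to be fixed nonincreasing functions of $s$ and $t$ respectively, equal to $1$ outside a collar thinner than $N$. Put
\[
g_q=f_q-c\log\rho_q-c\log\rho_q' .
\]
By Lemma~\ref{lem:log}, for small $c>0$ the function $g_q$ satisfies (i) and (ii) on the interior of $P_q$. Near $\p P_q$, both $g_q$ and its derivative along an outward vector field tend to $+\infty$, uniformly in $q$. So for large $T$, the sets
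\[
V_q=\{g_q\le T\},\qquad q\in Q,
\]
form a smooth family of compact domains with contact boundary. Along $Q'$ they form a Weinstein homotopy from $V_{(0,1)}$ to $V_{(1,1)}$.

For $i=0,1$, the function $g_{(i,1)}$ equals $f_i$ outside $N$. It has no critical points in $N$, because it increases strictly with $s$ on $N_v$ and with $t$ on $N_h$. Its sublevel sets therefore give a Weinstein homotopy from $W_i$ to $V_{(i,1)}$. Concatenating, we obtain a Weinstein homotopy from $W_0$ to $W_1$.

\emph{Step 4: The boundary identifications.} The contact manifolds $\p V_q$ are defined over the whole square. By Gray's theorem, transport along $Q'$ is contact isotopic to transport along the side $\nu=1$. On that side the data in $N$ are independent of $\tau$, so $\p V_q$ is a fixed hypersurface. The Liouville flow identifies it with $(M,\xi)$ in the same way for $W_0$ and $W_1$. Hence our homotopy respects the boundary identifications. By the theorem of Cieliebak and Eliashberg quoted in \S\ref{sec:gen}, $W_0$ and $W_1$ are equivalent Stein fillings.
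\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
We showed in \S\ref{sec:ruling} that $M_0=M$ and that $\bpi$ is uniform. In the amenable case, $\LL(\bpi)\to\strong$ is bijective by Propositions~\ref{prop:exist} and~\ref{prop:unique}.

An allowable fibration gives an exact filling, which is minimal. In any other fibration, a closed fiber component is a symplectic $(-1)$-sphere. So the bijection restricts to a bijection $\LL_A(\bpi)\to\strong^{\min}$, which factors as
\[
\LL_A(\bpi)\longrightarrow\Stein\longrightarrow\exact\longrightarrow\strong^{\min}.
\]
The map $\LL_A(\bpi)\to\exact$ is surjective by Proposition~\ref{prop:exist}, so it and the last arrow are bijective. The map $\Stein\to\strong^{\min}$ is injective by Proposition~\ref{prop:Stein}, so it and the first arrow are bijective. The middle arrow is then bijective as well. \qed

\end{document}
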